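# Robust Verification of Metric Temporal Properties with Past in Pointwise Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A timed automaton can satisfy its specification and yet violate it under every positive imprecision of its clocks. Robust model checking asks whether some positive imprecision is tolerated. The problem is known to be decidable for untimed specifications and for a flat fragment of Metric Temporal Logic (MTL). To our knowledge it has remained open for Metric Interval Temporal Logic (MITL), the logic that model checkers implement.

We show that robust model checking of MITL with past is EXPSPACE-complete, like ordinary model checking. This holds for all timed automata, over finite and infinite words, when any chosen set of guards is enlarged or any chosen set of clocks drifts. The proof turns imprecise runs into network flows. It yields an explicit tolerance at which a single ordinary check decides the problem. We also show that the doubly exponential size of this tolerance is necessary, and that the critical tolerance can be irrational. With punctual intervals, robust model checking is undecidable even for future formulas over finite words, where the ordinary problem is decidable.

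## 1 Introduction

Timed automata [3] are the standard model of real-time systems, and MITL [4] is the standard decidable logic for specifying them. The two are now connected by working tools. Akshay, Contractor, Gastin, Govind and Srivathsan [1] give an end-to-end model checker for MITL with past in the pointwise semantics, and Ho et al. [16] give another.

The verdict of such a tool concerns a system with perfect clocks. Puri [23] showed that it need not carry over to any real system. Errors accumulate along cycles, so a state that is unreachable with perfect clocks may be reachable under every positive error. *Robust model checking* asks whether there is a $\delta>0$ such that the specification still holds when guards are enlarged by $\delta$, or when clock rates deviate by $\delta$. This is the property needed to transfer correctness from a model to an implementation [13].

For MITL, one would like to take the product of the model with an automaton for the negated formula, and analyse this product robustly. That gives wrong answers (Example 5), because the guards of the model must be perturbed while those of the formula must stay exact. The same difficulty arises when an imprecise controller runs in an exact environment. We therefore study automata that mix the two kinds of guards. Our contributions are as follows.

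1. We prove a threshold theorem for such automata. If there is an accepting run with tolerance $\delta_0$, then there is one with every positive tolerance. Here $\delta_0$ is explicit and has polynomially many bits (Theorem 8). We make no assumption on cycles, on strictness of guards or on boundedness of clocks.

2. We deduce that robust model checking is EXPSPACE-complete for the full logic of [1], that is, MITL with past and with punctual outermost modalities. It is PSPACE-complete when the bad behaviours are given by a timed automaton. Both results cover enlargement and drift (Theorem 7).

3. We deduce that universality is PSPACE-complete for lower/upper-bound parametric timed automata whose parameters range over bounded, possibly open, intervals (Corollary 15).

4. We establish the limits of these results. Robust model checking of future MTL over finite words is undecidable (Theorem 16). MITL can require doubly exponentially small tolerances (Proposition 17). The critical tolerance of a safety property can be irrational (Proposition 18).

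**Related works.** Robust safety was solved in [23, 12, 14], and robust LTL model checking in [7], under restrictions on the cycles of the automaton. Bouyer, Markey and Sankur [9] removed these restrictions for $\omega$-regular properties and proved a threshold theorem. In their setting *every* guard is enlarged. Theorem 8 extends their result to automata that also have exact guards.

For timed specifications, the closest work is by Bouyer, Markey and Reynier [8], who treat coFlat-MTL. That logic has no past, and it excludes MITL formulas as simple as $\mathsf G\mathsf F(p\wedge\mathsf F_{[1,2]}q)$. Jaubert and Reynier [18] compute critical tolerances for flat automata.

Our proof uses the barycentric coordinates that underlie Puri's orbit graphs. It leads to the sequential flow problem of Colcombet, Fijalkow and Ohlmann [11], which Gimbert, Mascle and Totzke [15] solved in polynomial space. Lemma 10 is essentially a bound from that line of work, and uses the stabilisation technique of Leung [20] and Simon [24]. We prove it in full because we need its precise dependence on the number of control states. Limitedness arguments were earlier applied to timed automata by Abdulla, Krčál and Yi [2], for the different problem of sampling.

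**Structure of the paper.** Section 2 defines the problem and states the main theorem. Section 3 proves the threshold theorem, and Section 4 applies it. Section 5 contains the negative results, and Section 6 concludes.

## 2 Timed automata with imprecise guards

A *timed word* over a finite alphabet $\Sigma$ is a nonempty sequence $(a_0,\tau_0)(a_1,\tau_1)\cdots$ with $0\le\tau_0\le\tau_1\le\cdots$. In infinite words we require $\tau_i\to\infty$. Intervals have endpoints in $\mathbb N\cup\{\infty\}$, and constants are written in binary.

**Definition 1 (Soft timed automaton).** A *soft timed automaton* $\mathcal A$ has a finite set $Q$ of locations, an initial location, a finite set of clocks and a finite set of transitions. A transition has a source, a target, a guard and a set of clocks to reset. It either carries a letter or is silent. Some non-silent transitions are *accepting*.

A guard is a conjunction of *hard* constraints $x\in I$ and *soft* constraints $x\lesssim c$ or $x\gtrsim c$, with $c\in\mathbb N$. For a *tolerance* $\delta>0$, the timed automaton $\mathcal A_\delta$ is obtained by reading $x\lesssim c$ as $x\le c+\delta$ and $x\gtrsim c$ as $x\ge c-\delta$.

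We write $x\approx c$ for the conjunction of the two soft constraints. Runs start at time 0 with all clocks equal to 0. Over finite words, a run is accepting if its last transition is accepting. Over infinite words, it is accepting if time diverges and accepting transitions occur infinitely often. The language $L(\mathcal A_\delta)$ grows with $\delta$. Classical guard enlargement is the case in which all constraints are soft.

We also consider Puri's *drift* semantics. Here $\mathcal A$ has only hard constraints, and a set $Y$ of its clocks is designated. In $\mathcal A^\delta$, between resets, each clock of $Y$ follows its own continuous piecewise linear trajectory with slopes in $[1-\delta,1+\delta]$. Timestamps are measured in real time.

**Example 2.** Let $\#\in\Sigma$ and $\alpha,\beta\notin\Sigma$. The automaton $\mathcal D$ reads finite words and has the following transitions.

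| From | Letter | Guard | Reset | To |
|---|---|---|---|---|
| initial | $\Sigma\setminus\{\#\}$ | | $x,y$ | 0 |
| 0 | $\beta$ | $y\approx1$ | $y$ | 1 |
| 1 | $\alpha$ | $x\approx2$ | $x$ | 2 |
| 2 | $\beta$ | $y\approx2$ | $y$ | 1 |
| 2 | $\beta$ | $y\approx2\wedge x\lesssim0$ | | 3 |
| 3 | $\#$ | | | 4 |

Locations 0 to 3 have unguarded loops on $\Sigma\setminus\{\#\}$, and location 4 has unguarded loops on $\Sigma$. The transitions into location 4 are accepting. Thus $\alpha$ and $\beta$ are periodic signals, half a period apart, and $\#$ can be read only after they collide.

The *delay* of a word containing $\#$ is the time from its first event to its first $\#$.

**Lemma 3.**

1. For $\delta\le1$, every word of $L(\mathcal D_\delta)$ has delay at least $1/(2\delta)-1$.
2. For every integer $N\ge1$, every finite word over $\Sigma$ with delay at least $2N$ is the projection of a word of $L(\mathcal D_{1/N})$.

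*Proof.* Measure time from the first event. Let $\alpha_1,\alpha_2,\dots$ and $\beta_0,\beta_1,\dots$ be the times of the two signals. Then $\beta_j-\alpha_j\ge1-(2j+1)\delta$, while entering location 3 at time $\beta_j$ requires $\beta_j-\alpha_j\le\delta$. So $j\ge1/(2\delta)-1$. Since $\beta_j\ge\alpha_j\ge j$, this proves (1).

For (2), take $\alpha_j=2j$ and $\beta_j=1+j(2-1/N)$ for $j\le N$. Then $\alpha_N=\beta_N=2N$. ∎

### 2.1 The robust model checking problem

MTL formulas are given by
$$\varphi::=a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathsf U_I\,\varphi\mid\varphi\,\mathsf S_I\,\varphi\qquad(a\in\Sigma).$$
Position $i$ satisfies $\varphi\,\mathsf U_I\,\psi$ if some $j>i$ with $\tau_j-\tau_i\in I$ satisfies $\psi$, and all positions strictly between $i$ and $j$ satisfy $\varphi$. The modality $\mathsf S_I$ is symmetric. Next, Yesterday, $\mathsf F$, $\mathsf G$ and the non-strict modalities are derived as usual. A word satisfies $\varphi$ if its position 0 does.

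Following [1], $\mathsf{MITL}^{+p}$ is the fragment in which singleton intervals other than $[0,0]$ occur only in outermost modalities.

**Definition 4 (Robust satisfaction).** $\mathcal A$ *robustly satisfies* $\varphi$ if, for some $\delta>0$, every word of $L(\mathcal A_\delta)$ satisfies $\varphi$. For drift, we use $\mathcal A^\delta$ in place of $\mathcal A_\delta$.

**Example 5.** Suppose the signals of $\mathcal D$ are assumed to come from exact sources. For $\gamma\in\{\alpha,\beta\}$, let
$$\mathrm{per}(\gamma)=\mathsf G\big((\gamma\wedge\mathsf F\gamma)\to((\neg\gamma\,\mathsf U_{[0,2]}\,\gamma)\wedge\neg(\neg\gamma\,\mathsf U_{[0,2)}\,\gamma))\big),$$
and let $\varphi=(\mathrm{per}(\alpha)\wedge\mathrm{per}(\beta))\to\mathsf G\neg\#$.

If both periods are exact, then $\beta_j-\alpha_j\ge1-2\delta$ for all $j\ge1$. So $\mathcal D_\delta$ satisfies $\varphi$ whenever $\delta<1/3$. The obvious automaton for $\neg\varphi$ checks the periods with two clocks. If its guards are enlarged too, then the product accepts the words constructed in Lemma 3(2), and a violation is reported for every $\delta$.

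We use the known translation of the logic into automata.

**Fact 6 ([4, 10, 16]).** Over finite or infinite words, the models of an $\mathsf{MITL}^{+p}$ formula $\varphi$ are accepted by an ordinary timed automaton with $2^{\mathrm{poly}(|\varphi|)}$ clocks, $2^{2^{\mathrm{poly}(|\varphi|)}}$ locations and constants at most $2^{\mathrm{poly}(|\varphi|)}$. Its transitions can be generated in exponential space.

Past modalities in the pointwise semantics are treated in [16]. For an outermost punctual Until, one guesses and verifies the truth values of its arguments, and runs a one-clock automaton on them as in [1, Section 4.1].

**Theorem 7 (Main theorem).** The following hold over finite and over infinite words, both for soft guards and for drift.

1. Robust model checking against $\mathsf{MITL}^{+p}$ is EXPSPACE-complete. If $\mathcal A$ robustly satisfies $\varphi$, then it does so with an explicit tolerance $2^{-2^{\mathrm{poly}(|\mathcal A|+|\varphi|)}}$.
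2. If the bad behaviours are given by an ordinary timed automaton $\mathcal B$, then the problem is PSPACE-complete, and the tolerance $2^{-\mathrm{poly}(|\mathcal A|+|\mathcal B|)}$ suffices.

## 3 From imprecise runs to flows

This section proves the following theorem.

**Theorem 8 (Threshold theorem).** Let $\mathcal P$ be a soft timed automaton with locations $Q$, with $k\ge1$ clocks and with constants at most $M$. There is an explicit $\delta_0$, the inverse of an integer, with
$$\log(1/\delta_0)=O\big(k^4+k^3\log(M+2)+k^2\log|Q|\big),$$
such that if $\mathcal P_{\delta_0}$ has an accepting run, then $\mathcal P_\delta$ has one for every $\delta>0$.

It suffices to treat infinite runs. For finite acceptance, add a copy of each accepting transition that leads to a new location. Give that location an unguarded loop, and make the loop the only accepting transition.

The idea is that the fractional parts of the reset times divide one unit of length into gaps. Along a run, this length flows from gap to gap. Hard constraints only determine which gaps are connected. A violated soft constraint limits how much length can pass.

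### 3.1 Gaps and channels

Describe a configuration by its location, the current time $t$ and the last reset time $r_x$ of each clock $x$. Its *marks* are the fractional parts $\{t\}$ and $\{r_x\}$. They cut $(0,1)$ into at most $n=k+2$ nonempty open intervals, the *gaps*, which we number from left to right.

The *region* of the configuration consists of:

- the location;
- the numbers $\min(\lfloor t\rfloor-\lfloor r_x\rfloor,\,M+2)$;
- the order type, including equalities, of 0 and the marks.

There are at most $m_0=|Q|(M+3)^k n^{n}$ regions. The initial region has a single gap. For each constraint, the region determines whether it holds exactly. For a soft constraint, it also determines whether it is violated by less than 1.

Split runs into *moves* of three kinds: a positive delay that leaves $\lfloor t\rfloor$ unchanged, a delay up to the next integer (a *tick*), and a transition. We allow a transition whenever its hard constraints hold and each of its soft constraints holds or is violated by less than 1.

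The *step* of a move records its kind, the transition if there is one, the two regions, and the joint order type of the old and new marks. Steps are the edges of a finite graph $\mathcal G$ on the regions.

A *channel* of a step, from $i$ to $j$, is a nonempty intersection of the old gap $i$ with the new gap $j$. In a transition step every new mark is an old mark, so the channels are exactly the old gaps.

Suppose a transition violates $x\lesssim c$, so that $c<t-r_x<c+1$. The excess $t-r_x-c$ is the length of the arc from $\{r_x\}$ forward to $\{t\}$ on the circle $\mathbb R/\mathbb Z$. Likewise, if it violates $x\gtrsim c$, the deficit is the length of the arc from $\{t\}$ forward to $\{r_x\}$. The channels inside these arcs are *narrow*, and all other channels are *wide*. This classification depends only on the step.

A path in $\mathcal G$ defines a layered *network*, whose vertices are gaps and whose edges are channels. Consider an infinite path from the initial region. A *unit flow* on it gives the channels nonnegative weights that sum to 1 in the first step and are conserved at every later gap.

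**Lemma 9.** Let $0<\eta<1$. Consider an infinite path from the initial region with infinitely many ticks and infinitely many accepting transitions. If it has a unit flow $f$ with weight at most $\eta$ on every narrow channel, then $\mathcal P_{2n\eta}$ has an accepting run.

*Proof.* First ignore the sizes of the violations. Each step introduces at most one new mark, and the step prescribes its position relative to the old marks. By density, some sequence of moves follows the path. The lengths of its channels form a unit flow $f_0$ that is positive on every channel.

Put $f'=(1-\eta)f+\eta f_0$. This unit flow is positive everywhere, and it is at most $2\eta$ on narrow channels.

In each step, place every mark at the total $f'$-weight of the channels to its left. By conservation, a mark gets the same position in the step that enters its layer and in the step that leaves it. By positivity, all prescribed order types are respected. Let the ticks determine the integer parts.

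We obtain a sequence of moves that follows the path and in which each channel has length equal to its $f'$-weight. All hard constraints hold. A violation of a soft constraint is the total length of at most $n$ narrow channels, so it is at most $2n\eta$. Time diverges because there are infinitely many ticks. ∎

### 3.2 Large capacities are unbounded

In this subsection, consider any finite graph with at most $m$ vertices. Each of its edges, still called steps, carries a set of channels contained in $\{1,\dots,n\}^2$, and each channel is narrow or wide.

For a finite nonempty path $\pi$, let $\mathrm{cap}_\pi(i,j)\in[0,\infty]$ be the largest value of a flow from $i$ in the first layer to $j$ in the last layer that puts weight at most 1 on each narrow channel. Set
$$\sigma=m^2\,3^{n^2},\qquad B(m,n)=n^2(4\sigma^2)^{n^2+n+1}.$$

**Lemma 10.** If $\mathrm{cap}_\pi(i,j)>B(m,n)$, then there are paths $\pi'$ with the same endpoints as $\pi$ and with $\mathrm{cap}_{\pi'}(i,j)$ arbitrarily large.

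The proof needs some preparation.

**Profiles.** A *profile* is a tuple $x=(s,R_x,W_x,s')$, where $s,s'$ are vertices and $W_x\subseteq R_x\subseteq\{1,\dots,n\}^2$. There are at most $\sigma$ profiles. When their endpoints match, profiles are multiplied by composing the relations componentwise.

Call $x$ *achievable* if, for every $N$, some path from $s$ to $s'$ has capacity at least 1 for all pairs in $R_x$ and at least $N$ for all pairs in $W_x$. Products of achievable profiles are achievable, by concatenating paths.

For an idempotent profile $e=(s,R,W,s)$, let $e^\sharp=(s,R,WRW,s)$.

**Lemma 11.** The profile $e^\sharp$ is idempotent and satisfies $ee^\sharp e=e^\sharp$. If $e$ is achievable, then so is $e^\sharp$.

*Proof.* The identities follow from $WW=W\subseteq R=RR$.

Since $W=W^{n+1}$, every pair in $W$ is joined by a $W$-path through some index $h$ with $(h,h)\in W$. So for each $(i,j)\in WRW$ there are $h,h'$ such that
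$$(i,h),\ (h,h),\ (h',h'),\ (h',j)\in W\qquad\text{and}\qquad(h,h')\in R.$$

Let $\pi$ achieve $e$ for $N$, and consider $\pi^{N+2}$. The first copy of $\pi$ carries $N$ units from $i$ to $h$. Each of the next $N$ copies carries one unit from $h$ to $h'$, and keeps the other units at $h$ or at $h'$. The last copy carries $N$ units from $h'$ to $j$.

Each copy superposes at most three admissible flows, so $\mathrm{cap}_{\pi^{N+2}}(i,j)\ge N/3$. The pairs in $R=R^{N+2}$ remain connected. ∎

**Ranks.** Let $\mathbb M$ be the monoid of pairs of relations on $\{1,\dots,n\}$. Write $x\le y$ if $x\in\mathbb My\mathbb M$, and $x<y$ if moreover $y\not\le x$.

Jecker [19] proved that, in the monoid of $n\times n$ Boolean matrices, a strictly decreasing chain of idempotents for this preorder has at most $(n^2+n+2)/2$ elements. So such a chain in $\mathbb M$ has at most $\ell=n^2+n$ descents.

Define $\mathrm{rk}(x)\in\{0,\dots,\ell\}$ as the largest $r$ for which there are idempotents $x\ge f_0>f_1>\dots>f_r$. The rank of a profile is the rank of its pair of relations. The rank of a product is at most the rank of each factor.

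**Lemma 12.** Let $e$ be an idempotent profile, and let $g=ege$ satisfy $\mathrm{rk}(g)=\mathrm{rk}(e)$. Then $g^t=e$ for some $t\ge1$. In particular, if $e^\sharp\ne e$, then $\mathrm{rk}(e^\sharp)<\mathrm{rk}(e)$.

*Proof.* Let $f_0\le g\le e$ start a chain that witnesses $\mathrm{rk}(g)$. If $f_0<e$, we could prepend $e$ to this chain, contradicting the equality of ranks. Hence $e\le f_0\le g$.

In a finite monoid, an element $g=ege$ with $e\le g$ lies in the maximal subgroup with identity $e$. So some power of $g$ equals $e$. The last claim follows by taking $g=e^\sharp$, which is idempotent. ∎

**Explanations.** An achievable profile $x$ *explains* a path $\pi$ *at cost* $c$ if:

- $x$ and $\pi$ have the same endpoints;
- every pair connected in the network of $\pi$ is in $R_x$;
- after deleting some set of at most $c$ narrow channels, every pair that is still connected is in $W_x$.

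A single step is explained at cost $n^2$ by the profile whose relations are its channels and its wide channels. Explanations of consecutive paths multiply, and their costs add. The next lemma lets us avoid paying for the middle of a path.

**Lemma 13.** Let $a,a',d,d',e$ be achievable, with $e$ idempotent. Let consecutive paths $\pi_1,\pi_2,\pi_3$ be explained by $aea'$, $v$ and $ded'$, at costs $c_1,c_2,c_3$. If $\pi_2$ is empty, omit $v$. Put $g=ea'vde$, and suppose that $g^t=e$ for some $t\ge1$. Then $ae^\sharp gd'$ explains $\pi_1\pi_2\pi_3$ at cost $c_1+c_3$.

*Proof.* This profile is achievable by Lemma 11. Its $R$-component is that of $agd'=(aea')\,v\,(ded')$, as required.

Delete the chosen channels in $\pi_1$ and $\pi_3$ only. Every pair that remains connected lies in
$$W_aW_eW_{a'}\,R_v\,W_dW_eW_{d'}\ \subseteq\ W_a\,(W_eR_gW_e)\,W_{d'}.$$
Using $e=g^{2t-1}g$ and $g=eg$, we get
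$$W_eR_gW_e=W_eR_gW_{g^{2t-1}}W_g\ \subseteq\ W_eR_eW_g=W_eR_eW_eW_g=W_{e^\sharp}W_g.$$
So every such pair lies in the $W$-component of $ae^\sharp gd'$. ∎

*Proof of Lemma 10.* Let $c_r=n^2(4\sigma^2)^{\ell-r}$. We prove the following statement for $r=\ell,\ell-1,\dots,-1$.

> $(H_r)$ The path $\pi$ can be cut into consecutive pieces, each explained at cost $c_r$, so that all the explanations except possibly the last have rank at most $r$.

This suffices. In $(H_{-1})$ there can be only one piece, so some $x$ explains $\pi$ at cost $B(m,n)$. If $\mathrm{cap}_\pi(i,j)>B(m,n)$, then deleting that many narrow channels cannot disconnect $i$ from $j$. Hence $(i,j)\in W_x$, and the lemma follows because $x$ is achievable.

For $(H_\ell)$, take the single steps. Now assume $(H_r)$ with $r\ge0$. Group the pieces from left to right, closing a group as soon as the product of its explanations has rank below $r$, or when the path ends. These groups will be the pieces for $(H_{r-1})$.

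Consider a group with explanations $y_1,\dots,y_p,z$. Each $y_i$ has rank at most $r$. If $p\ge1$, then $y=y_1\cdots y_p$ has rank at least $r$, since the group was not closed earlier.

Cut $y_1,\dots,y_p$ into *chunks* of $\sigma+2$ consecutive pieces, with at most $\sigma+1$ pieces left over. Within a chunk, two of the first $\sigma+1$ prefix products coincide. So the product of the chunk is $aba'$, where $a,b,a'$ are nonempty products of pieces and $ab=a$. Let $e$ be the idempotent power of $b$. The product of the chunk then equals $aea'$. We call $e$ the *colour* of the chunk. It has rank exactly $r$, because it has some $y_i$ as a factor and is itself a factor of $y$.

Take two chunks of the same colour $e$, with products $aea'$ and $ded'$, and let $v$ be the product of the pieces between them. Then $g=ea'vde$ is a factor of $y$, so $\mathrm{rk}(g)=r=\mathrm{rk}(e)$. By Lemmas 12 and 13, the whole stretch from the first chunk to the second is explained by $ae^\sharp gd'$ at cost $2(\sigma+2)c_r$.

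Apply this to the first chunk and the last chunk of the same colour. If these are the same chunk, keep its explanation. Then continue with the next chunk in the same way. Each colour is handled at most once, so there are at most $\sigma$ rounds. Including the leftover pieces and $z$, the group is explained at cost
$$(2\sigma+1)(\sigma+2)\,c_r\le4\sigma^2c_r=c_{r-1},$$
where we used $\sigma\ge3$.

It remains to check the rank of the new explanation. If some $e^\sharp$ that we inserted differs from $e$, the rank is below $r$ by Lemma 12. Otherwise the new explanation equals $y_1\cdots y_pz$, whose rank is below $r$ unless this is the last group. This proves $(H_{r-1})$. ∎

### 3.3 Proof of Theorem 8

Let $B=B(4m_0,n)$ and $\delta_0=1/(4nB)$. Then $\log(1/\delta_0)=O(n^2(n^2+\log m_0))$, which gives the stated bound.

Take an accepting run of $\mathcal P_{\delta_0}$. It follows a path in $\mathcal G$, and all its narrow channels have length at most $\delta_0$.

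Select infinitely many configurations of the run, after the initial one, so that a tick and an accepting transition occur between any two of them. In each, select a gap of length at least $1/n$. By the pigeonhole principle, two of these configurations have the same region and the same selected gap number $i$, with left endpoints at distance at most $1/(2n)$. Their selected gaps therefore share an interval $J$ of length $1/(2n)$.

Let $u$ be the path up to the first of the two configurations, and let $v$ be the cycle between them. Give each channel $C$ the weight $|C\cap J|/\delta_0$. These weights are conserved at gaps, and they are at most 1 on narrow channels. Hence
$$\mathrm{cap}_u(1,i)\ge2B\qquad\text{and}\qquad\mathrm{cap}_v(i,i)\ge2B.$$

Apply Lemma 10 to $u$ in $\mathcal G$. Apply it also to $v$, in the product of $\mathcal G$ with two bits recording whether a tick and an accepting transition have occurred. For every $N\ge2$ we obtain paths $u'$ and $v'$ with the same endpoints as $u$ and $v$, such that $\mathrm{cap}_{u'}(1,i)\ge N$ and $\mathrm{cap}_{v'}(i,i)\ge N$. Moreover, $v'$ contains a tick and an accepting transition.

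Scale both flows to value 1. The infinite path $u'v'v'\cdots$ then has a unit flow with weight at most $1/N$ on narrow channels. By Lemma 9, $\mathcal P_{2n/N}$ has an accepting run. As $N$ is arbitrary, the theorem follows. ∎

## 4 Robust model checking

We first reduce drift to soft guards. This reduction needs hard and soft constraints together, even for untimed specifications.

**Lemma 14.** Given $\mathcal A$ with drifting clocks $Y$ and constants at most $M$, one can build a soft timed automaton $\mathcal P$ with one more clock and $(M+2)^{|Y|}$ times as many locations, such that for $0<\delta<1/4$,
$$L(\mathcal A^\delta)\subseteq L(\mathcal P_{2\delta})\qquad\text{and}\qquad L(\mathcal P_\delta)\subseteq L(\mathcal A^{2\delta}).$$

*Proof.* For each $x\in Y$, the location stores a number $n_x\le M+1$, the capped integer part of the drifting value. In $\mathcal P$, the clock $x$ measures the real time since $n_x$ was last reset or incremented. A new clock $u$ is reset by every transition of $\mathcal A$.

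When $n_x\le M$, a silent *crossing* increments $n_x$ and resets $x$. Its guard consists of the soft constraint $x\approx1$ and the hard constraint $u>0$.

Each transition of $\mathcal A$ receives the soft constraint $x\lesssim1$ for every $x\in Y$ with $n_x\le M$. It evaluates its original guard using the value $n_x$ if $x=0$, and $n_x+\frac12$ if $x>0$. If it resets $x$, it also sets $n_x$ to 0.

For the first inclusion, take a crossing whenever a drifting clock reaches the next integer, before any transition of $\mathcal A$ at that instant. The time needed to gain one unit lies in $[\frac1{1+\delta},\frac1{1-\delta}]\subseteq[1-2\delta,1+2\delta]$.

For the second inclusion, cut time at the resets and crossings of $x$. On a stretch that ends in a crossing, use the constant slope that gains exactly one unit. This slope lies in $[1-2\delta,1+2\delta]$. The constraint $u>0$ ensures that transitions of $\mathcal A$ at the instant of the crossing come after it. On any other stretch, use the slope $1-2\delta$. If $n_x\le M$, the value then stays below $n_x+1$ at every transition of $\mathcal A$, since $(1-2\delta)(1+\delta)<1$. In all cases the original guards are evaluated correctly. ∎

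*Proof of Theorem 7.* By Lemma 14 it suffices to treat soft guards, at the price of a factor 2 in the tolerance. The lemma increases $\log|Q|$ only polynomially.

Let $\mathcal B$ accept the bad behaviours. In case (1), obtain $\mathcal B$ from Fact 6 applied to $\neg\varphi$. Let $\mathcal P$ be the usual product of $\mathcal A$ and $\mathcal B$, in which all constraints of $\mathcal B$ are hard. Then $L(\mathcal P_\delta)=L(\mathcal A_\delta)\cap L(\mathcal B)$ for every $\delta>0$. By Theorem 8, robust satisfaction holds if and only if $L(\mathcal P_{\delta_0})$ is empty.

Multiply all constants by the integer $1/\delta_0$. Emptiness can then be decided on the region graph [3], generated on the fly, in space polynomial in $k$, $\log|Q|$, $\log(M+2)$ and $\log(1/\delta_0)$. These quantities are exponential in case (1) and polynomial in case (2). This gives the upper bounds and the tolerances.

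For the lower bounds, let $\mathcal A$ be clockless and accept every word. The problems become validity of MITL, which is EXPSPACE-hard [4, 5], and emptiness of $\mathcal B$, which is PSPACE-hard [3]. ∎

The number of locations enters only through its logarithm. So the same bounds hold when the model is given as a network of automata.

The threshold theorem also applies to *L/U automata* [17]. Their guards compare clocks with integer linear terms in real parameters. Increasing a parameter either weakens every guard in which it occurs, or strengthens every such guard. For closed parameter ranges, universality reduces to checking one extreme valuation (see [6]). To our knowledge, the case of open ranges was unresolved.

**Corollary 15.** Consider L/U automata whose parameters range over bounded intervals, each endpoint being included or excluded. Deciding whether there is an accepting run for every parameter valuation is PSPACE-complete.

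*Proof.* Set each parameter to its least favourable endpoint if that endpoint is included. Otherwise, set it at distance $\delta$ from that endpoint, inside the range. By monotonicity, universality holds if and only if these valuations admit an accepting run for all small $\delta>0$.

Each constraint is now either independent of $\delta$, an upper bound $c+a\delta$, or a lower bound $c-a\delta$, with an integer $a\ge1$. Constraints with $c<0$ have a constant truth value for small $\delta$. Any other constraint that depends on $\delta$, strict or not, lies between the corresponding soft constraints with tolerances $\delta/2$ and $a\delta$. So Theorem 8 applies. Hardness holds already without parameters. ∎

## 5 Punctuality and the size of the tolerance

For a formula $\psi$ over $\Sigma$, let $\widehat\psi$ be its relativisation that ignores $\alpha$ and $\beta$. It is obtained by recursively replacing $\psi_1\,\mathsf U_I\,\psi_2$ with $(\alpha\vee\beta\vee\psi_1)\,\mathsf U_I\,(\neg\alpha\wedge\neg\beta\wedge\psi_2)$, and similarly for $\mathsf S_I$. Lemma 3 gives the following equivalence.

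> $(\ast)$ $\mathcal D$ robustly satisfies $\neg\widehat\psi$ if and only if the finite models of $\psi$ that contain $\#$ have bounded delay.

### 5.1 Punctual intervals

Model checking future MTL over finite words is decidable [22]. Its robust version is not.

**Theorem 16.** Robust model checking against MTL formulas without past is undecidable over finite words, even when all constraints of the model are soft.

*Proof.* A *lossy counter machine* has finitely many states and counters. Each instruction has a source state and a target state, and it increments a counter, decrements a counter, tests a counter for zero, or does nothing. An instruction with effect vector $\mathbf e$ can take a valuation $\mathbf v$ to any valuation $\mathbf v'$ with $\mathbf 0\le\mathbf v'\le\mathbf v+\mathbf e$. A zero test of $c$ also requires $\mathbf v'(c)=0$. It is undecidable whether finitely many configurations are reachable from $(q_0,\mathbf 0)$ [21].

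Add two states $p$ and $p'$. Add a no-op from every old state to $p$, and a no-op $\#$ from $p$ to $p'$. For each counter, add a loop on $p'$ that decrements it. The original reachability set is infinite if and only if runs from $(q_0,\mathbf0)$ can contain arbitrarily many instructions after $\#$.

We encode runs backwards, in the manner of [22]. The alphabet consists of instructions and *tokens*. A token names a counter and has two Boolean flags, *fresh* and *exempt*. Let $\psi$ state the following conditions, each of which is directly expressible in future MTL.

1. Timestamps strictly increase. The first and last events are instructions, and the last has source $q_0$. After any other instruction $\iota$, the next instruction comes exactly one time unit later, and its target is the source of $\iota$.
2. Every non-exempt token is followed, exactly one time unit later, by a non-fresh token of the same counter.
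3. Every exempt token of $c$ is followed, less than one time unit later, by an increment of $c$, with no exempt token in between.
4. Every decrement of $c$ is followed, less than one time unit later, by a fresh token of $c$.
5. No token of $c$ is followed, less than one time unit later, by a zero test of $c$.

Consider an instruction in a model of $\psi$. Let $\mathbf v'$ count the tokens in the unit interval before it, and let $\mathbf v$ count those in the unit interval after it. Condition 2 injects the non-exempt tokens of $\mathbf v'$ into the non-fresh tokens of $\mathbf v$. Together with conditions 3 to 5, this shows that the instruction can take $\mathbf v$ to $\mathbf v'$. So a model, read backwards, is a run from $(q_0,\mathbf0)$.

Conversely, take any nonempty run from $(q_0,\mathbf 0)$. By lossiness we may assume that it ends with all counters zero. List its instructions backwards, one per time unit, and fill the unit intervals from left to right. Before an increment of $c$, mark one token of $c$ as exempt if there is one. Copy the non-exempt tokens to the next interval as non-fresh tokens. Then add fresh tokens at unused times to reach the required valuation. The resulting word satisfies $\psi$.

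The delay of a model is the number of instructions after $\#$ in its run. By $(\ast)$, $\mathcal D$ robustly satisfies $\neg\widehat\psi$ if and only if the reachability set is finite. ∎

### 5.2 The size of the tolerance

**Proposition 17.** There are $\mathsf{MITL}^{+p}$ formulas $\varphi_n$ of size $O(n)$ such that $\mathcal D$ robustly satisfies $\varphi_n$, but $\mathcal D_\delta$ violates $\varphi_n$ for $\delta=2^{-2^n}$.

*Proof.* Let $N=2^n$. We use a standard counter formula $\psi_n$ (compare [5]). Its models have one letter per time unit. They list the $N$-bit numerals $0,1,\dots,2^N-1$, least significant bit first and each preceded by a separator, and end with $\#$.

Unit spacing is expressed by a Next with interval $[0,1]$ and a negated Next with interval $[0,1)$. The modality $\mathsf F_{(N,N+2)}$ then looks exactly one block ahead. The first block is a separator followed by $N$ zeros. In each block that is not all ones, the separator recurs one block later, and a bit flips exactly when all earlier bits of its block are 1. The latter condition is expressed with Since. The all-ones block is followed by $\#$. All this has size $O(n)$ and uses no singleton interval.

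Every model has delay $(N+1)2^N\ge2\cdot2^N$. Take $\varphi_n=\neg\widehat{\psi_n}$, and apply $(\ast)$ and Lemma 3(2). ∎

The *critical tolerance* of $\mathcal A$ and $\varphi$ is the supremum of the $\delta$ for which $\mathcal A_\delta$ satisfies $\varphi$. For rational $q\ge0$, Theorem 7 decides whether it exceeds $q$: shift the soft constraints by $q$ and rescale time. The critical tolerance itself need not be rational, even for safety with all guards enlarged.

**Proposition 18.** There is an automaton $\mathcal E$ over finite words, with three clocks and only soft constraints, such that $L(\mathcal E_\delta)$ is empty exactly when $\delta\le\mu=(5-\sqrt{17})/4$.

*Proof.* The automaton works in rounds. Each round has events $e_x,e_y,e_z$, in this order, which reset $x,y,z$ respectively. Their guards are as follows.

| Round | $e_x$ | $e_y$ | $e_z$ |
|---|---|---|---|
| first | none | $x\lesssim10$ | $x\lesssim30$ |
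| kind A | $x\gtrsim100$ | $y\lesssim100$ | $z\lesssim99$ |
| kind B | $x\gtrsim100$ | $y\lesssim50$ | $z\lesssim100$ |

A round of kind B begins with an extra event that has guard $y\lesssim49$ and resets $y$. After the first round, any sequence of rounds of kinds A and B is allowed. The automaton accepts after a final round of kind A with the additional guards $x\gtrsim12$ on $e_y$ and $x\gtrsim32$ on $e_z$.

By monotonicity we may assume $\delta<1/4$. In a round, let $u$ and $v$ be the times from $e_x$ to $e_y$ and from $e_x$ to $e_z$. Kind A increases $(u,v)$ by at most $(2\delta,\,2\delta-1)$, and kind B by at most $(3\delta-1,\,2\delta)$. So the weighted average
$$\Phi=(1-2\delta)u+2\delta v$$
increases by at most 0 in kind A, and by at most $\gamma=-2\delta^2+5\delta-1$ in kind B. Acceptance requires a total increase of at least $2-2\delta$. If $\delta\le\mu$, then $\gamma\le0$, so there is no accepting run.

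If $\delta>\mu$, then $\gamma>0$. Start with $(u,v)=(10+\delta,30+\delta)$, and take every guard of kinds A and B at its limit. Choose kind A when $v-u>20$, and kind B otherwise. Then $v-u$ stays in $(19,21)$, and kind B occurs at least every other round.

Since $\Phi=u+2\delta(v-u)$ never decreases and grows by $\gamma$ in each round of kind B, the value $u$ stays above 9 and eventually exceeds 14. At that point $v>33$, and the final round can be played. Throughout, $9<u<16$ and $28<v<37$, so all events occur in the required order. ∎

## 6 Conclusion

Tolerance to small timing errors can be decided for MITL with past within the same complexity as ordinary model checking. It reduces to one ordinary check of the kind performed in [1, 16], on a model enlarged by an explicit amount. The argument applies to every specification whose violations are recognised by a timed automaton. It cannot extend to full MTL, even without past and over finite words.

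Our threshold is a worst-case bound, and we have not implemented the procedure. A zone-based algorithm that applies the acceleration of Lemma 11 on demand is a natural next step. We also leave open whether the critical tolerance is always algebraic.
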